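\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cm}{|\CC_{\max}|}

\title{A short proof of tail bounds for the largest component\\ in critical inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of De Ambroggio and Pachon on the largest component of the critical Norros--Reittu random graph. We mark vertices at random and count the vertices connected to a mark. This count is controlled by sums of independent random variables at one deterministic time, and it governs both tails of the largest component. A single argument covers weights with finite third moment and power-law weights with exponent $\tau\in(3,4)$. It yields exponential-type bounds for both tails, without an explicit formula for the weight distribution and without restricting the size of the deviation.
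\end{abstract}

\section{Introduction}
Inhomogeneous random graphs model networks whose vertices differ in their tendency to form edges. Their phase transition was described in great generality by Bollob\'as, Janson and Riordan \cite{BJR}. We are concerned with the model of Norros and Reittu \cite{NR}, in which each vertex has a weight and an edge appears with probability roughly proportional to the product of the weights at its ends.

Van der Hofstad \cite{Hof} found the order of the largest component at criticality. When the weights obey a power law with exponent $\tau$, it is $n^{2/3}$ for $\tau>4$ and $n^{(\tau-2)/(\tau-1)}$ for $\tau\in(3,4)$. De Ambroggio and Pachon \cite{DP} adapted the martingale method of Nachmias and Peres \cite{NP} to this model. They obtained polynomial bounds for both tails and, for exact Pareto weights, exponential bounds for the upper tail. Their proof couples three exploration procedures with thinned branching processes, estimates the overshoot of a random walk, and treats the two ranges of $\tau$ separately.

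Parts of these results have since been approached in other ways. De Ambroggio \cite{DA1} used a ballot theorem to give a simple proof of a polynomial bound for the upper tail when $\tau>4$. In \cite{DA2} he proved stretched-exponential bounds for the lower tail in several other critical models. Hutchcroft \cite{Hut} showed that, on any weighted graph, the largest cluster has an exponential upper tail and a linear lower tail relative to its typical value. That theorem does not locate the typical value, nor does it give the cubic exponent of \cite{DP}. See also Safsafi \cite{Saf} for concentration bounds in the barely supercritical regime with finite third moments.

In this paper we derive the three theorems of \cite{DP} from one estimate. Mark each vertex independently with probability $h$, and let $N_h$ be the number of vertices connected to a mark. At criticality $N_h$ is of order $nh^{\beta}$, for some $\beta<1$, with very high probability. This follows from Chernoff's bound and Doob's inequality, and it has two consequences.
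\begin{itemize}
\item A component with $k$ vertices contains a mark with probability at least $1-e^{-1}$ when $h=1/k$. So large components are unlikely.
\item If all components have at most $k$ vertices, then $N_h$ is roughly linear in $h$ for $h\le 1/k$, which is incompatible with $\beta<1$. So it is unlikely that all components are small.
\end{itemize}
In particular, we never estimate the cluster of a single vertex. That estimate has a polynomially small prefactor, and obtaining it is what calls for overshoot bounds or ballot theorems in \cite{NP,DP,DA1}.

The two devices that we combine are classical. The marks are the \emph{ghost field} of percolation theory; see Aizenman and Barsky \cite{AB}. The description of $N_h$ by exponential thresholds is Sellke's construction from epidemic theory \cite{Sel}; see also Scalia-Tomba \cite{ST}, and Martin-L\"of \cite{ML} for critical epidemics with many initial infectives. It is closely related to the breadth-first walks of Aldous \cite{Ald} and Limic \cite{Lim}. We prove the version that we need.

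\medskip
\textbf{\textit{Structure of the paper.}} Section 2 defines the model and Section 3 contains the statements. Section 4 describes the marked clusters in terms of independent thresholds. The results are proved in Section 5.

\medskip
\textbf{\textit{Notation.}} We put $[n]=\{1,\dots,n\}$ and write $\Cm$ for the number of vertices in a largest component. The letters $c,C$ stand for positive constants that may change between occurrences. Unless stated otherwise, constants depend only on the distribution function $F$ introduced below. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{The model of Norros and Reittu}
Let $\mathbf w=(w_i)_{i\in[n]}$ be non-negative weights. For $S\subset[n]$ put $w(S)=\sum_{i\in S}w_i$, and suppose that $l=l_n=w([n])$ is positive. In the random graph $NR_n(\mathbf w)$ on $[n]$, each pair $i\ne j$ is joined, independently of the other pairs, with probability
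\[
1-e^{-w_iw_j/l}.
\]
Let $W$ be a non-negative random variable with distribution function $F$. As in \cite{Hof,DP}, we take
\begin{equation}\label{weights}
w_i=g(i/n),\qquad\text{where } g(u)=\inf\{s:1-F(s)\le u\}\ \text{ for }u\in(0,1),\quad g(1)=0.
\end{equation}
The function $g$ is non-increasing, and $g(U)$ has the law of $W$ when $U$ is uniform on $(0,1)$.

The phase transition occurs when $\nu=\E(W^2)/\E(W)$ equals $1$ \cite{BJR}. Throughout the paper the model is critical, that is,
\[
0<\E(W)=\E(W^2)<\infty .
\]
We also assume one of the following conditions, which defines an exponent $\alpha\in(2,3]$.
\begin{itemize}
\item[(H1)] $\E(W^3)<\infty$. In this case $\alpha=3$.
\item[(H2)] For some $\tau\in(3,4)$ we have $1-F(x)\asymp x^{-(\tau-1)}$ for large $x$. In this case $\alpha=\tau-1$.
\end{itemize}
The hypotheses in \cite{DP} are either
\begin{equation}\label{tail}
1-F(x)\le c_Fx^{-(\tau-1)}\quad\text{for all }x>0,\text{ with }\tau>4,
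\end{equation}
or the exact Pareto law
\begin{equation}\label{pareto}
1-F(x)=\min\{1,c_Fx^{-(\tau-1)}\}\quad\text{for all }x>0.
\end{equation}
Condition \eqref{tail} implies (H1). The law \eqref{pareto} satisfies (H1) if $\tau>4$ and (H2) if $\tau\in(3,4)$. For this law criticality forces $c_F^{1/(\tau-1)}=(\tau-3)/(\tau-2)$, so $F$ is determined by $\tau$.

\section{Results}
The scale of the largest component is $n^{1-1/\alpha}$. This equals $n^{2/3}$ under (H1) and $n^{(\tau-2)/(\tau-1)}$ under (H2).

\begin{thm}\label{large}
Let $\mathbf w$ be as in \eqref{weights}, with $\nu=1$, and assume \textup{(H1)} or \textup{(H2)}. There are constants $c,C,n_0$ such that, for all $n\ge n_0$ and all $A\ge1$,
\[
\Prob\big(\Cm>An^{1-1/\alpha}\big)\le Ce^{-cA^{\alpha}}.
\]
\end{thm}

\begin{thm}\label{small}
Under the same assumptions there are constants $c,C,n_0$ such that, for all $n\ge n_0$ and all $A\ge1$,
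\[
\Prob\big(\Cm<n^{1-1/\alpha}/A\big)\le Ce^{-cA^{\alpha/(\alpha-1)}}.
\]
\end{thm}

These two statements contain Theorems 3.1, 3.2 and 3.3 of \cite{DP}, which are parts (i), (ii) and (iii) of the next result.

\begin{cor}\label{cor}
Let $\mathbf w$ be as in \eqref{weights}, with $\nu=1$. For all large $n$ and all $A\ge1$ the following hold.
\begin{itemize}
\item[(i)] Under \eqref{tail},
\[
\Prob(\Cm>An^{2/3})\le \frac{c_1}{A},\qquad \Prob(\Cm<n^{2/3}/A)\le \frac{c_2}{A^{1/4}}.
\]
\item[(ii)] Under \eqref{pareto} with $\tau\in(3,4)$,
\[
\Prob\big(\Cm>An^{\frac{\tau-2}{\tau-1}}\big)\le \frac{c_3}{A},\qquad \Prob\big(\Cm<n^{\frac{\tau-2}{\tau-1}}/A\big)\le \frac{c_4}{A}.
\]
\item[(iii)] Under \eqref{pareto},
\begin{align*}
\Prob(\Cm>An^{2/3})&\le \frac{c_5}{A}e^{-c_6A^2(A-4)}&&\text{if }\tau>4,\\
\Prob\big(\Cm>An^{\frac{\tau-2}{\tau-1}}\big)&\le \frac{c_7}{A}e^{-c_8A}&&\text{if }\tau\in(3,4).
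\end{align*}
\end{itemize}
The constant $c_1$ is absolute, $c_2$ depends on $c_F$, $\tau$ and $\E(W)$, and the positive constants $c_3,\dots,c_8$ depend only on $\tau$.
\end{cor}

\begin{obs}
In \cite{DP}, part (iii) is proved for $A$ up to a small power of $n$, and the authors expect \eqref{pareto} to be unnecessary for it. Theorem \ref{large} removes both restrictions. The dependence of $c_2$ on $\E(W)$ is not listed in \cite{DP}, but it cannot be avoided; see Remark \ref{dependence}.
\end{obs}

\begin{obs}
For $\alpha=3$, the exponents $3$ and $3/2$ are those found by Pittel \cite{Pit} for the Erd\H{o}s--R\'enyi graph. For $\tau\in(3,4)$, the exponent $\tau-1$ in Theorem \ref{large} is the one found for the scaling limit by van der Hofstad, Kliem and van Leeuwaarden \cite{HKL}. We do not try to optimise the constants $c$.
\end{obs}

\section{Threshold description of the marked clusters}\label{thresholds}
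In this section the weights are arbitrary. Fix $h\in(0,1)$ and mark each vertex with probability $h$, independently of the other vertices and of the graph. Let $N_h$ be the total size of the components that contain a mark.

Let $\xi_1,\dots,\xi_n$ be independent random variables with values in $[0,\infty]$ such that
\[
\Prob(\xi_i>t)=(1-h)e^{-w_it}\qquad(t\ge0).
\]
The event $\xi_i=0$ plays the role of a mark at $i$. Define
\[
I(t)=\{i:\xi_i\le t\},\qquad X(t)=w(I(t)).
\]
For fixed $t$, both $|I(t)|$ and $X(t)$ are sums of independent random variables.

\begin{prop}[Sellke's construction]\label{sellke}
There is a smallest $T\ge0$ with $X(T)\le lT$. It satisfies $X(T)=lT$, and $|I(T)|$ has the same law as $N_h$.
\end{prop}

\begin{proof}
Put $t_0=0$ and $t_{j+1}=X(t_j)/l$. Since $X$ is non-decreasing and takes finitely many values, the sequence $(t_j)$ is non-decreasing and eventually constant. Its final value $T$ satisfies $X(T)=lT$. If $t\ge0$ and $X(t)\le lt$, then $t_j\le t$ for all $j$ by induction, so $T\le t$.

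Let $S_j$ be the set of vertices within graph distance $j$ of a mark, with $S_{-1}=\emptyset$. Given $S_0,\dots,S_j$, the edges between $S_j\setminus S_{j-1}$ and $[n]\setminus S_j$ are still unexamined. Hence the vertices $i\notin S_j$ enter $S_{j+1}$ independently, with probabilities
\begin{equation}\label{step}
1-\exp\{-w_i\,w(S_j\setminus S_{j-1})/l\}.
\end{equation}
Now let $I_j=I(t_j)$, with $I_{-1}=\emptyset$. The sets $I_0,\dots,I_j$ determine $t_0,\dots,t_{j+1}$. Conditioning on these sets restricts each $\xi_i$ separately, and for $i\notin I_j$ the restriction is $\xi_i>t_j$. By lack of memory, the vertices $i\notin I_j$ enter $I_{j+1}$ independently, with probabilities $1-e^{-w_i(t_{j+1}-t_j)}$. As $t_{j+1}-t_j=w(I_j\setminus I_{j-1})/l$, this is the rule \eqref{step}. The sets $S_0$ and $I_0$ have the same law, hence so do the sequences $(S_j)$ and $(I_j)$. Their unions have sizes $N_h$ and $|I(T)|$.
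\end{proof}

\section{Proofs}

\subsection{Preliminaries}
The weights enter the argument through $l$ and the quantities
\[
\sigma=\sum_{i}w_i^2,\qquad \Delta=|\sigma-l|,\qquad \Psi(t)=\sum_i w_i^2\,(1-e^{-w_it}).
\]
Here $\Delta/l$ measures the distance from criticality, and $\Psi(t)$ is the expected sum of the squared weights of the vertices whose exponential thresholds are passed by time $t$. The function $\Psi$ is non-decreasing and concave, with $\Psi(0)=0$ and $\Psi\le\sigma$. The following two results are proved in Subsection \ref{aux}.

\begin{lem}\label{lemweights}
Under the assumptions of Theorem \ref{large} there are constants $a,b,K>0$ such that, for all large $n$, we have $an\le l\le n$ and
\[
\Delta\le\Psi(t)/8,\qquad a\,l\,t^{\alpha-2}\le\Psi(t)\le b\,l\,t^{\alpha-2}\qquad\text{for } Kn^{-1/\alpha}\le t\le1 .
\]
\end{lem}

The main estimate holds for arbitrary weights. It says that $N_h$ is of order $lt$ when $hl$ is of order $t\Psi(t)$.

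\begin{prop}\label{key}
Let $h\in(0,1)$ and $0<t\le1/8$, and suppose that $\Delta\le\Psi(t)/8$.
\begin{itemize}
\item[(a)] If $hl\le t\Psi(t)/8$, then $\Prob\big(N_h\ge2(nh+lt)\big)\le2e^{-t^2\Psi(t)/128}$.
\item[(b)] If $hl\ge 8t\Psi(t)$, then $\Prob(N_h\le lt/4)\le2e^{-t^2\Psi(t)/128}$.
\end{itemize}
\end{prop}

Besides the inequalities of Markov and Chebyshev, we use two standard facts. The first is Chernoff's bound \cite[Theorems 2.1 and 2.8]{JLR}: if $Y$ is a sum of independent indicators, then
\begin{equation}\label{chernoff}
\Prob(Y\ge2m)\le e^{-m/3}\ \text{ if }\E(Y)\le m,\qquad \Prob(Y\le m/2)\le e^{-m/8}\ \text{ if }\E(Y)\ge m.
\end{equation}
The second is Doob's inequality: a non-negative right-continuous submartingale $M$ satisfies $\Prob(\sup_{s\le t}M_s\ge x)\le\E(M_t)/x$ for $x>0$.

\subsection{Proof of Theorem \ref{large} -- large maximal components}
We first show that, for arbitrary weights, if $2\sqrt n\le k\le l$ and $t=k/(8l)$ satisfies $\Delta\le\Psi(t)/8$, then
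\begin{equation}\label{general}
\Prob(\Cm\ge k)\le4e^{-t^2\Psi(t)/128}.
\end{equation}
We may assume that $t^2\Psi(t)\ge1$, since otherwise the right-hand side exceeds $1$. Take $h=1/k$. Then $hl=1/(8t)\le t\Psi(t)/8$ and $2(nh+lt)=2n/k+k/4\le k$. A component with at least $k$ vertices contains a mark with probability at least $1-(1-h)^k\ge1/2$, and in that case $N_h\ge k$. By Proposition \ref{key}(a),
\[
\tfrac12\,\Prob(\Cm\ge k)\le\Prob(N_h\ge k)\le2e^{-t^2\Psi(t)/128},
\]
which is \eqref{general}.

Now let $k=An^{1-1/\alpha}$. By enlarging $C$ we may assume that $A\ge\max\{2,8K\}$. If $k\le l$, then $t=k/(8l)\ge An^{-1/\alpha}/8$, so Lemma \ref{lemweights} applies. It gives $t^2\Psi(t)\ge a^2nt^\alpha\ge cA^\alpha$, and the theorem follows from \eqref{general}. If $l<k\le n$, we use \eqref{general} with $l$ in place of $k$ and obtain the bound $4e^{-cn}$. This suffices because $A^\alpha\le n$. If $k>n$, the probability is zero. \qed

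\subsection{Proof of Theorem \ref{small} -- small maximal components}
The next lemma expresses the near-linearity of $N_h$ in a graph with small components. Only the marks are random in it.

\begin{lem}\label{linear}
Let $k>1$, $h=1/k$ and $h'\in(0,1)$. Fix a graph whose components have at most $k$ vertices, and mark it twice, independently, with probabilities $h$ and $h'$. Then, with probability at least $1/4$,
\begin{equation}\label{lin}
N_{h'}\le16\,\frac{h'}{h}\,(N_h+k).
\end{equation}
\end{lem}

\begin{proof}
Let $\chi=\sum_\CC|\CC|^2$, where $\CC$ ranges over the components. Since $\E(N_{h'})\le h'\chi$, we have $N_{h'}\le4h'\chi$ with probability at least $3/4$.

In the marking with probability $h$, the components receive a mark independently, with probabilities $q_\CC\ge1-e^{-h|\CC|}\ge h|\CC|/2$. Thus $m=\E(N_h)\ge h\chi/2$ and $\operatorname{Var}(N_h)\le\sum_\CC|\CC|^2q_\CC\le km$. By Chebyshev's inequality, with probability at least $1/2$,
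\[
N_h\ge m-\sqrt{2km}\ge m/2-k\ge h\chi/4-k.
\]
The two events together imply \eqref{lin}.
\end{proof}

Let $k=n^{1-1/\alpha}/A$. With $a,b$ as in Lemma \ref{lemweights}, define $h,t,\varepsilon,h'$ by
\[
h=\frac1k=\frac{a\,t^{\alpha-1}}{8},\qquad \varepsilon^{\alpha-2}=\frac{a}{2^{14}b},\qquad h'=\frac{\varepsilon h}{256}=8b(\varepsilon t)^{\alpha-1}.
\]
Since $\alpha>2$, this makes $\varepsilon$ a constant in $(0,1)$. Note that
\[
nt^\alpha=(8A/a)^{\alpha/(\alpha-1)}.
\]
By enlarging $C$ we may assume that $A$ is so large that $\varepsilon t\ge Kn^{-1/\alpha}$ and $alt^\alpha\ge8$. Suppose first that $k\ge k_0$, where the constant $k_0>1$ is chosen to ensure $t\le1/8$.

Lemma \ref{lemweights} shows that Proposition \ref{key}(a) applies to the pair $(h,t)$ and that Proposition \ref{key}(b) applies to the pair $(h',\varepsilon t)$. Moreover $nh\le lt/8$ and $k\le lt$. So if $N_h<2(nh+lt)$, then $N_h+k\le4lt$, and \eqref{lin} gives $N_{h'}\le\varepsilon lt/4$. Applying Lemma \ref{linear} conditionally on the graph, we find
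\[
\tfrac14\,\Prob(\Cm\le k)\le\Prob\big(N_h\ge2(nh+lt)\big)+\Prob(N_{h'}\le\varepsilon lt/4)\le4e^{-cnt^\alpha},
\]
which is the required bound.

If $1<k<k_0$, the case $k=k_0$ gives the bound $Ce^{-cn}$. This suffices because $A^{\alpha/(\alpha-1)}\le n$. If $k\le1$, the event $\Cm<k$ is empty. \qed

\subsection{Proofs of Proposition \ref{key} and Lemma \ref{lemweights}}\label{aux}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
We use the notation of Section \ref{thresholds} and abbreviate $\Psi(t)$ to $\Psi$. From $\sigma\le l+\Delta\le l+\sigma/8$ we get $\sigma\le2l$, and hence $t^2\Psi\le lt/4$. Vertex $i$ belongs to $I(t)$ with probability
\[
p_i=(1-e^{-w_it})+he^{-w_it}.
\]

\emph{Means.} Since $x-x^2/2\le1-e^{-x}\le x$ for $x\ge0$,
\begin{equation}\label{count}
lt/2\le lt-\sigma t^2/2\le\E|I(t)|\le nh+lt.
\end{equation}
Next, $\sum_iw_i(1-e^{-w_it})=\sigma t-\int_0^t\Psi(s)\,ds$. The integral lies between $t\Psi/2$ and $t\Psi$, by concavity and monotonicity. Also $l-\sigma t\le\sum_iw_ie^{-w_it}\le l$. Therefore
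\begin{equation}\label{mean}
h(l-\sigma t)-t\Psi\ \le\ \E X(t)-\sigma t\ \le\ hl-t\Psi/2.
\end{equation}

\emph{Exponential moments.} Let $B_i$ be the indicator of $\{i\in I(t)\}$, let $|\theta|\le t$, and put $u=\theta w_i$. We claim that $\E(e^{u(B_i-p_i)})\le e^{p_iu^2}$. If $|u|\le1$, this follows from $\E(e^{uB_i})\le1+p_i(u+u^2)$. If $|u|>1$, then $w_it>1$, so $p_i>1/2$ and $u(B_i-p_i)\le|u|p_i\le p_iu^2$. This proves the claim. Since $\sum_iw_i^2p_i\le\Psi+h\sigma$, taking the product over $i$ yields
\begin{equation}\label{mgf}
\E\big(e^{\theta(X(t)-\E X(t))}\big)\le e^{\theta^2(\Psi+h\sigma)}\qquad(|\theta|\le t).
\end{equation}

\emph{Part (a).} Here $h\sigma\le2hl\le\Psi$, and \eqref{mean} gives $\E X(t)-lt\le\Delta t+hl-t\Psi/2\le-t\Psi/4$. If $T>t$, then $X(t)>lt$. Markov's inequality and \eqref{mgf} with $\theta=t/16$ show that
\[
\Prob(T>t)\le\exp\{-\theta t\Psi/4+2\theta^2\Psi\}=e^{-t^2\Psi/128}.
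\]
If $T\le t$, then $|I(T)|\le|I(t)|$. By \eqref{chernoff} and \eqref{count},
\[
\Prob\big(|I(t)|\ge2(nh+lt)\big)\le e^{-lt/3}\le e^{-t^2\Psi}.
\]
Part (a) now follows from Proposition \ref{sellke}.

\emph{Part (b).} Given the history of $I(\cdot)$ up to time $s$, the expected increase of $X$ by time $s+r$ is $\sum_{i\notin I(s)}w_i(1-e^{-w_ir})\le\sigma r$. So $X(s)-\sigma s$ is a supermartingale, and $M_s=e^{-t(X(s)-\sigma s)}$ is a submartingale. If $T\le t$, then $X(T)-\sigma T=(l-\sigma)T\le\Delta t$, that is, $M_T\ge e^{-t^2\Delta}$. By Doob's inequality, \eqref{mean}, and \eqref{mgf} with $\theta=-t$,
\[
\Prob(T\le t)\le e^{t^2\Delta}\,\E(M_t)\le\exp\{t^2(\Delta+2\Psi)-th(l-2\sigma t)\}\le\exp\{3t^2\Psi-thl/2\}\le e^{-t^2\Psi}.
\]
If $T>t$, then $|I(T)|\ge|I(t)|$. By \eqref{chernoff} and \eqref{count},
\[
\Prob(|I(t)|\le lt/4)\le e^{-lt/16}\le e^{-t^2\Psi/4}.
\]
Another use of Proposition \ref{sellke} gives (b).
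\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lemweights}}]
Under either hypothesis $1-F(x)\le Cx^{-\alpha}$ for all $x>0$, so $g(u)\le Cu^{-1/\alpha}$. Let $f$ be non-decreasing, with $0\le f(x)\le x+x^2$. Comparing a sum with the integral of the non-increasing function $f\circ g$, we obtain
\begin{equation}\label{riemann}
0\le n\E(f(W))-\sum_if(w_i)\le R_n,\qquad\text{where } R_n=n\int_0^{1/n}(g+g^2)\,du\le Cn^{2/\alpha}.
\end{equation}
Criticality gives $\E(W)^2\le\E(W^2)=\E(W)$, so $\E(W)\le1$. Taking $f(x)=x$, $f(x)=x^2$ and $f(x)=x^2(1-e^{-tx})$ in \eqref{riemann} shows that $n\E(W)/2\le l\le n$ for large $n$, that $\Delta\le R_n$, and that
\[
|\Psi(t)-n\psi(t)|\le R_n,\qquad\text{where }\psi(t)=\E\big(W^2(1-e^{-tW})\big).
\]
For $t\ge Kn^{-1/\alpha}$ we have $R_n\le CK^{2-\alpha}\,nt^{\alpha-2}$, and $K^{2-\alpha}$ is as small as we wish when $K$ is large. It is therefore enough to show that $\psi(t)\asymp t^{\alpha-2}$ on $(0,1]$.

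Assume (H1). We have $\E(W^2;W\ge1/2)\ge\E(W^2)-\E(W)/2=\E(W)/2$ and $1-e^{-1/2}>1/3$. By concavity of $\psi$,
\begin{equation}\label{psi3}
t\,\E(W)/6\le t\psi(1)\le\psi(t)\le t\,\E(W^3).
\end{equation}

Assume (H2). For small $t$ we have $\psi(t)\ge(1-e^{-1})t^{-2}\,\Prob(W>1/t)\ge ct^{\alpha-2}$. This extends to $(0,1]$ because $\psi$ is increasing. In the other direction, since $2<\alpha<3$,
\[
\psi(t)\le\E(\min\{tW^3,W^2\})\le Ct\int_0^{1/t}x^{2-\alpha}\,dx+C\int_{1/t}^\infty x^{1-\alpha}\,dx\le Ct^{\alpha-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
Each inequality follows from Theorem \ref{large} or \ref{small}, because powers of $A$ can be absorbed into the exponential. For instance, $Ce^{-cA^3}\le(c_5/A)e^{-(c/2)A^2(A-4)}$ for a suitable $c_5$ and all $A\ge1$. Under \eqref{pareto}, the constants depend only on $\tau$, since $\tau$ determines $F$.

It remains to check the dependence of $c_1$ and $c_2$. Under \eqref{tail} we have $g(u)\le(c_F/u)^{1/(\tau-1)}$. So $\Delta\le R_n=o(n^{2/3})$, and $\E(W^3)$ is bounded in terms of $c_F$ and $\tau$. By \eqref{psi3}, the constants $a,b,K$, and with them $c_2$, depend only on $c_F$, $\tau$ and $\E(W)$.

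Furthermore, $\Psi(t)\ge t\Psi(1)\ge t(n\E(W)/6-R_n)\ge lt/12$ for $t\le1$ and large $n$. Hence \eqref{general} provides an absolute constant $c_0>0$ such that, for each fixed $\delta>0$ and all large $n$,
\begin{equation}\label{absolute}
\Prob(\Cm\ge k)\le4e^{-c_0k^3/l^2}\qquad(\delta n^{2/3}\le k\le l).
\end{equation}
Take $k=An^{2/3}$, where we may assume $k\le n$. If $k\le l$, the bound is at most $4e^{-c_0A^3}$. If $k>l$, the probability is at most $4e^{-c_0l}\le n^{-1/3}\le1/A$ for large $n$. So $c_1$ is absolute. \qed

\begin{obs}\label{dependence}
Let $W$ take the two values $\eta\in(0,1)$ and $2$, with probabilities chosen so that $\nu=1$. Then \eqref{tail} holds with $c_F=2^{\tau-1}$ for every $\eta$, while $\E(W)\to0$ as $\eta\to0$. Since $l\le n\E(W)$, \eqref{absolute} shows that, for any fixed $A$, we have $\Prob(\Cm<n^{2/3}/A)\ge1/2$ when $\eta$ is small and $n$ is large. Thus $c_2$ cannot be a function of $c_F$ and $\tau$ alone.
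\end{obs}

\end{document}
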